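\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frS}{\mathfrak{S}}
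\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title{Hodge structures and motives of the moduli spaces of triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20. Secondary: 14H60, 14C15, 14C30.}
\keywords{Moduli space, holomorphic triple, holomorphic chain, Hodge structure, motive.}

\begin{document}

\begin{abstract}
Mu\~noz showed that the Hodge structures of the moduli spaces of stable pairs on a curve $X$ are generated by $H^1(X)$. We extend this to triples $E_2\to E_1$ of arbitrary ranks and degrees, for every positive value of the stability parameter. The result holds for Voevodsky motives, and it covers both the stable loci and the projective, possibly singular, moduli spaces. It remains true with both determinants fixed if the ranks are different. We show that it fails with both determinants fixed for equal ranks $n\geq 2$ in genus at least $3$, and that it fails for chains of three bundles.
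\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a smooth connected complex projective curve of genus $g\geq 2$. A triple of type $(n_1,n_2,d_1,d_2)$ is a map of vector bundles $\phi:E_2\to E_1$ on $X$, where $E_i$ has rank $n_i$ and degree $d_i$. For each real $\s>0$, the $\s$-polystable triples of this type form a projective moduli space $\cN_\s=\cN_\s(n_1,n_2,d_1,d_2)$. The $\s$-stable ones form an open subset $\cN_\s^s$. We write $\cN_\s(n_1,n_2,L_1,L_2)$ for the locus where $\det E_i\cong L_i$. Bundles are the case $E_2=0$, and pairs are the case $E_2=\cO$.

Following \cite{Mu}, call a mixed Hodge structure \emph{$R_X$-generated} if each of its weight graded pieces is a direct summand of a finite sum of Tate twists of tensor powers of $H^1(X)$. Mu\~noz \cite[Theorems 1.1 and 1.3]{Mu} obtained this property for the cohomology of the moduli spaces of stable pairs, with free or fixed determinant, and proposed an extension to triples of arbitrary ranks. Our main result gives the extension with no condition on the type or the parameter. Let $h_c(Y)$ be the rational Voevodsky motive computing $H^*_c(Y)$, and let $\langle X\rangle$ be the thick subcategory generated by the Tate twists of the motives $h_c(X^k)$, $k\geq 0$.

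\begin{theorem}\label{thm:main}
For every type $(n_1,n_2,d_1,d_2)$ and every $\s>0$, critical or not, the motives $h_c(\cN_\s)$ and $h_c(\cN^s_\s)$ belong to $\langle X\rangle$. In particular, the mixed Hodge structures $H^i(\cN_\s)$ and $H^i_c(\cN_\s^s)$ are $R_X$-generated for all $i$.

The same holds when one determinant is fixed and, if $n_1\neq n_2$, when both are fixed.
\end{theorem}

The moduli spaces of stable pairs and of stable bundles are smooth, so Poincar\'e duality gives back the theorems of \cite{Mu}. We also obtain the following.

\begin{corollary}\label{cor:main}
Suppose that one of the spaces in Theorem \ref{thm:main} is smooth and projective. Then its rational Chow motive is a direct summand of a finite sum of Tate twists of motives of powers of $X$. If $X$ is very general, the space satisfies the Generalized Hodge Conjecture.
\end{corollary}

One may ask whether the condition $n_1\neq n_2$ is needed, and whether triples can be replaced by longer chains. For $n_1=n_2=1$ the fixed determinant spaces are projective spaces or empty. Our second result shows that both extensions are false in general.

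\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $g\geq 3$ and $n\geq 2$. There are $L_1,L_2$ and $\s$ such that $\cN^s_\s(n,n,L_1,L_2)$ is smooth and its fifth cohomology group is not $R_X$-generated. If $g$ is even or $n$ is odd, this space can be taken to be projective.
\item Let $X$ be very general of genus $6$. There is a projective moduli space of stable chains $E_3\to E_2\to E_1$, with all ranks at most $3$, whose cohomology is not $R_X$-generated.
\end{enumerate}
\end{theorem}

We do not treat equal ranks with both determinants fixed in genus $2$.

For bundles of coprime rank and degree, generation by $X$ is due to Atiyah and Bott \cite{AB} in cohomology and to del Ba\~no \cite{dB} for Chow motives; see \cite{FHP} for fixed determinant. For pairs, Mu\~noz, Oliveira and S\'anchez \cite{MOS} treated the Hodge Conjecture in rank at most $4$, and Mozgovoy and Reineke \cite{MR2} computed the motivic classes in all ranks. The closest work is that of Hoskins and Pepin Lehalleur \cite{HP2}, which lifts to Voevodsky motives the recursions for chains of Garc\'ia-Prada, Heinloth and Schmitt \cite{GHS,GH}. Their argument covers the smooth projective moduli spaces of triples with $\s>2g-2$.

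In that range the Harder--Narasimhan strata are vector bundle stacks over products of smaller moduli stacks. For $\s<2g-2$ this fails, since the groups $\Ext^2$ between the graded pieces need not vanish. The moduli spaces themselves can then be obstructed. For example, in $\cN_{1+\epsilon}(2,2,1,-1)$ the maps of rank one form a family of dimension $5g-2$, while the expected dimension is $4g+1$. Point counts of quiver bundles in the presence of such obstructions appear in \cite{MS}.

\medskip

The proof has two main steps. First we show that the stack of \emph{all} filtered triples with given graded types is generated by $X$. We do not project it to the graded pieces. Instead we filter each triple a second time, by the inverse images of the flag of $E_1$, because the extensions arising from this second filtration are unobstructed. This refines the stratification by kernels and saturated images in \cite{GHS}. The Harder--Narasimhan recursion can then be run inside the class of stacks of filtered triples, for any $\s$.

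The second step passes from semistable to stable triples. We form a complex out of the filtrations with graded pieces of equal slope, and identify it on each Jordan--H\"older stratum. This is a motivic version of the Hall algebra inversion used in \cite{MR1} to count stable quiver representations.

The two steps occupy Sections \ref{sec:filtered} and \ref{sec:stable}. Theorem \ref{thm:main} and the first part of Theorem \ref{thm:sharp} are proved in Section \ref{sec:moduli}, and the second part in Section \ref{sec:chains}.

\section{Hodge structures and motives}\label{sec:motives}

\subsection{Motives over stacks}

All stacks are algebraic, locally of finite type over $\CC$, and have affine stabilizers. Let $\DM(S)$ be the stable $\infty$-category of rational motives over a stack $S$, with unit object $\QQ$. We use the six operations for these categories; see \cite{CD} for schemes and \cite[Appendix A]{Kh1}, \cite{Kh2} for stacks. The properties that we need are these.

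\begin{itemize}
\item The functor $f_!$ preserves colimits and satisfies base change and the projection formula. It equals $f_*$ if $f$ is proper and representable. An open immersion $j$ with closed complement $i$ gives a triangle $j_!j^*\to \mathrm{id}\to i_!i^*$.
\item If $f$ is smooth of relative dimension $r$, then $f^!=f^*(r)[2r]$. If $f$ is an affine bundle or a vector bundle stack of rank $r$, then $f_!\QQ=\QQ(-r)[-2r]$. The projective bundle formula holds.
\item Isomorphisms can be detected on smooth charts, and also at geometric points. We have $f_!\QQ=\QQ$ if $f$ is a finite bijective morphism or a gerbe under a finite group. If $f$ is the quotient of a variety by a finite group $\Gamma$, then $(f_!\QQ)^\Gamma=\QQ$.
\item For a variety $Y$ with structure map $f$, the object $h_c(Y)=f_!\QQ$ is compact. Its Hodge realization \cite{Hu} has cohomology $H^*_c(Y)$.
\end{itemize}

Here ``bijective'' refers to geometric points, and varieties may be reducible. We write $X_t=\Sym^tX$, and $\Pic^d$ for the Picard variety in degree $d$.

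\subsection{Motivated morphisms}

Let $\cC(S)\subset\DM(S)$ be the smallest stable subcategory which is closed under arbitrary direct sums and contains the pull-backs of all $h_c(X^k)(l)$. It is closed under colimits and direct summands.

\begin{definition}
A morphism $f:Y\to S$ is \emph{motivated} (by $X$) if $f_!\QQ\in\cC(S)$. We then also say that $Y$ is motivated over $S$. We omit $S$ when it is a point.
\end{definition}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item Motivated morphisms are closed under base change, composition and products.
\item Affine bundles, vector bundle stacks, projective bundles and $\GL_N$-torsors are motivated morphisms. The varieties $X_t$ and $\Pic^d$ are motivated.
\item Let $f:Y\to \Pic^a$ be motivated, and let $\delta:Z\to\Pic^b$ be any morphism. Then
$$
Y\x Z\to \Pic^{a+b}\x Z,\qquad (y,z)\mapsto (f(y)\ox\delta(z),z),
$$
is motivated. Hence $Y\x Z\to\Pic^{a+b}$ is motivated if $Z$ is. The same holds for maps to a product of two Picard varieties.
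\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from base change and the projection formula. For (2), a $\GL_N$-torsor is built by choosing basis vectors one at a time, each in the complement of a subbundle of a vector bundle. The motive of $X_t$ is a summand of that of $X^t$, and $X_t\to\Pic^t$ is a projective bundle for $t\geq 2g-1$. The morphism in (3) is a base change of $f$.
\end{proof}

By a \emph{stratification} of a stack we mean the result of applying, in finitely many rounds, the following operations to the pieces already obtained:
\begin{itemize}
\item passing to the level sets of an upper semicontinuous function with values in $\NN$;
\item decomposing into open and closed substacks;
\item replacing a piece by the source of a finite bijective morphism onto it.
\end{itemize}
Every finite partition into locally closed substacks that can be ordered with open initial unions is of this kind.

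\begin{lemma}\label{lem:strata}
Let $Y$ be a stratified stack over $S$. If all strata are motivated over $S$, then so is $Y$. If $Y$ and a closed substack are motivated over $S$, then so is the open complement.
\end{lemma}

\begin{proof}
The second claim follows from the localization triangle. For the first, let $\nu:Y\to\NN$ be upper semicontinuous and let $j_c$ be the inclusion of the open set $\{\nu\leq c\}$. Then $\QQ=\varinjlim j_{c!}\QQ$, and $j_{c!}\QQ$ is a finite extension of the contributions of the level sets. The second operation gives a direct sum, and the third changes nothing.
\end{proof}

\begin{lemma}\label{lem:hodge}
If a variety $Y$ is motivated, then $h_c(Y)\in\langle X\rangle$ and every $H^i_c(Y)$ is $R_X$-generated. If $Y$ is also smooth and projective, its Chow motive is a summand of a finite sum of Tate twists of motives of powers of $X$.
\end{lemma}

\begin{proof}
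A compact object of a localizing subcategory generated by compact objects lies in the thick subcategory that they generate \cite{Ne}. So $h_c(Y)\in\langle X\rangle$. Among graded-polarizable mixed Hodge structures, the $R_X$-generated ones are closed under subquotients and extensions. This gives the claim about $H^i_c(Y)$.

For the last claim we use weights, as in \cite{HP2}. The weight complex functor \cite{Bo} is exact, takes values in the homotopy category of bounded complexes of Chow motives, and is the identity on Chow motives. So in that category the motive of $Y$ is a retract of a complex whose terms are finite sums of twists of motives of powers of $X$. It is therefore a retract of the term of degree zero.
\end{proof}

\section{Moduli spaces of triples}\label{sec:triples}

The $\s$-degree of a triple of type $\gamma=(n_1,n_2,d_1,d_2)$ is $d_1+d_2+\s n_2$. Its total rank is $|\gamma|=n_1+n_2$, and its $\s$-slope is the quotient of the two. Stability and semistability are defined by comparing slopes of subtriples. We fix $\s$ and usually omit it.

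We recall some standard facts \cite{BGP,BGPG,Sch}. The semistable triples of a given slope form an abelian category of finite length, whose simple objects are the stable triples. The stack $\cM(\gamma)$ of semistable triples is of finite type. The points of $\cN_\s(\gamma)$ are its $S$-equivalence classes. The stable locus $\cM^s(\gamma)$ is a $\GG_m$-gerbe over $\cN^s_\s(\gamma)$, and the latter is smooth for $\s>2g-2$.

\subsection{Determinants}

Call a subset $\Delta\subset\{1,2\}$ \emph{admissible} for $\gamma$ if $n_i>0$ for all $i\in\Delta$, and if moreover $n_1\neq n_2$ when $\Delta=\{1,2\}$. Put
$$
P_\Delta=\prod_{i\in\Delta}\Pic^{d_i}.
$$
Every stack carrying a family of triples of type $\gamma$ maps to $P_\Delta$ by taking determinants. For $\Delta=\emptyset$ this is the map to a point.

\begin{lemma}\label{lem:products}
Let $\gamma=\gamma_1+\dots+\gamma_k$. Let $Y_i$ be a stack with determinant maps of type $\gamma_i$, which is motivated over $P_{\Delta'}$ for every $\Delta'$ admissible for $\gamma_i$. Then $\prod Y_i$, with the product determinants, is motivated over $P_\Delta$ for every $\Delta$ admissible for $\gamma$.
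\end{lemma}

\begin{proof}
If $\Delta$ is admissible for some $\gamma_i$, apply Lemma \ref{lem:formal}(3). This covers $|\Delta|\leq 1$. Otherwise $\Delta=\{1,2\}$, and we may suppose that $n_1>n_2>0$. Some $\gamma_i$ has first rank greater than its second rank, and the second rank must then be zero. So $Y_i$ is motivated over its first determinant. The product of the other factors is motivated over $\Pic^{d_2}$ by the previous case. Now apply Lemma \ref{lem:formal}(3) again.
\end{proof}

\subsection{Extensions and semicontinuity}

A chain $A_1\to\dots\to A_m$ of vector bundles is \emph{injective} if its maps are injective as maps of sheaves.

\begin{lemma}\label{lem:ext}
Let $A'_\bullet$ and $A''_\bullet$ be families of chains of fixed types over $S$, with every member of $A''_\bullet$ injective. The stack of extensions $0\to A'_\bullet\to A_\bullet\to A''_\bullet\to 0$ is a vector bundle stack over $S$.
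\end{lemma}

\begin{proof}
Extensions are governed by the hypercohomology of the complex
$$
\bigoplus_i {A''_i}^*\ox A'_i\longrightarrow\bigoplus_i {A''_i}^*\ox A'_{i+1},\qquad
(\psi_i)\mapsto(\phi'\psi_i-\psi_{i+1}\phi''),
$$
and they form a vector bundle stack when $\mathbb H^2=0$ \cite[Sections 3 and 4]{GHS}. At the generic point of $X$ the differential is onto, since the injectivity of $\phi''$ lets us solve for the $\psi_{i+1}$ in turn. So its cokernel is torsion, and $\mathbb H^2=0$.
\end{proof}

\begin{lemma}\label{lem:semicont}
Let $V$ be a vector bundle on $S\x X$. Let $W$ be a subbundle of constant rank of $V|_U$, where $U$ is open and meets every fibre $\{s\}\x X$. Let $W_s\subset V_s$ be the subbundle that it determines. Then $\deg W_s$ is upper semicontinuous. On a level set, the $W_s$ form a subbundle of $V$ after a finite bijective base change.
\end{lemma}

\begin{proof}
We may assume that the rank is positive. The subsheaves of $W_s$ of full rank and degree $e$ form a closed subset of a relative Quot scheme of $V$. It is proper over $S$, its image is $\{\deg W_s\geq e\}$, and it has exactly one point over each $s$ with $\deg W_s=e$.
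\end{proof}

We shall combine this with the following remark. If a finite sum of integer-valued upper semicontinuous functions is constant, then each summand is locally constant.

\subsection{Filtered triples}

Let $\cF(\gamma_1,\dots,\gamma_k)$ be the stack of filtrations $0=T_0\subset T_1\subset\dots\subset T_k=T$ in which $T_i/T_{i-1}$ is a triple of vector bundles of type $\gamma_i$. For $\Sigma\subset\{1,\dots,k\}$, let $\cF^\Sigma(\gamma_\bullet)$ be the open substack where $T_i/T_{i-1}$ is semistable for all $i\in\Sigma$. We write $\cF^{ss}(\gamma_\bullet)$ when $\Sigma$ is the whole set. No relation between the slopes is imposed.

\begin{lemma}\label{lem:HN}
The unstable locus in the stack of triples of type $\gamma$ is stratified by stacks $\cF^{ss}(\gamma_1,\dots,\gamma_r)$ with $r\geq 2$ and $\sum\gamma_i=\gamma$.
\end{lemma}

\begin{proof}
This is the Harder--Narasimhan stratification. We recall why it is a stratification in our sense. By boundedness, only finitely many Harder--Narasimhan types occur locally. For each such type $\gamma_\bullet$, the filtrations of type $\gamma_\bullet$ by possibly unsaturated subtriples form a proper relative flag Quot scheme. A triple in its image has Harder--Narasimhan polygon on or above that of $\gamma_\bullet$. If the two polygons agree, the filtration is the Harder--Narasimhan one.

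Hence the area under the polygon is upper semicontinuous. It takes finitely many values below any bound, so its values can be numbered increasingly by $\NN$. On a level set the types are locally constant, and $\cF^{ss}(\gamma_\bullet)$ maps properly and bijectively to the locus of type $\gamma_\bullet$.
\end{proof}

\section{Modifications of bundles}\label{sec:hecke}

This section gives relative versions of results of \cite{BGL,HP1,HP2}. We include proofs, since we need singular bases and the determinant map.

\begin{lemma}\label{lem:hecke}
Let $0=V_0\subset V_1\subset\dots\subset V_k$ be a flag of subbundles on $S\x X$, and let $t_1,\dots,t_k\geq 0$. The stack of chains of subsheaves $W_1\subset\dots\subset W_k$, with $W_i\subset V_i$ of colength $t_i$, is motivated over $S$.
\end{lemma}

\begin{proof}
First let $k=1$ and $t=t_1$, and call the stack $Q$. By base change we may take $S$ to be a stack of all bundles of fixed rank and degree. Then $Q$ is smooth. Let $\tilde Q$ parametrize sequences of $t$ successive subsheaves of colength one. It is an iterated projective bundle over $S\x X^t$, so it is motivated over $S$. The map $p:\tilde Q\to Q$ is proper, surjective and generically finite of degree $t!$, between smooth connected stacks. The composite $\QQ\to p_*\QQ\to\QQ$ of the unit and the Gysin map is multiplication by $t!$. Hence $Q$ is motivated over $S$.

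In general, stratify the choice of $W_k$ by the colengths of the $W_k\cap V_i$ in $V_i$. Suppose that $W'=W_k\cap V_{i-1}$ and the image $W''$ of $W_k\cap V_i$ in $V_i/V_{i-1}$ are given. As $W''$ is locally free and $V_{i-1}/W'$ is torsion, we have $\Ext^1(W'',V_{i-1}/W')=0$. The choices of $W_k\cap V_i$ therefore form a torsor under $\Hom(W'',V_{i-1}/W')$, which has constant dimension. Thus
\begin{equation}\label{eq:cells}
\parbox{0.82\textwidth}{each stratum is an iterated affine bundle over the fibre product of Quot schemes of torsion quotients of the $V_i/V_{i-1}$.}
\end{equation}
So each stratum is motivated over $S$. On it we apply induction to the flag $W_k\cap V_1\subset\dots\subset W_k\cap V_{k-1}$.
\end{proof}

By duality, the stack of bundles containing a given family with fixed finite colength is also motivated over the base.

\begin{proposition}\label{prop:bun}
For $n\geq 1$, the determinant map from the stack $\Bun_{n,d}$ of bundles of rank $n$ and degree $d$ to $\Pic^d$ is motivated.
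\end{proposition}

\begin{proof}
Fix $x\in X$. Let $Q_m$ be the smooth projective variety of subsheaves of $\cO(mx)^n$ of rank $n$ and degree $d$. We have $Q_m\subset Q_{m+1}$, and compatible maps $p_m:Q_m\to\Bun_{n,d}$. We claim that
\begin{equation}\label{eq:colim}
\varinjlim p_{m!}p_m^!\QQ\longrightarrow\QQ
\end{equation}
is an isomorphism.

Pull back to a smooth affine chart $S$, on which the universal bundle $\cE$ is trivial along $S\x\{x\}$. For large $m$, the pull-back $Q_{m,S}$ is the open set of injective maps in the vector bundle with fibres $\Hom(\cE_s,\cO(mx)^n)$. The $m$-th term of \eqref{eq:colim} becomes the homological motive $M_S(Q_{m,S})$. Also for large $m$, there is a section $s_m$ of $Q_{m,S}\to S$ consisting of maps which are invertible at $x$. So $M_S(Q_{m,S})=\QQ\oplus N_m$, where $N_m$ is the fibre of the map to $\QQ$.

For $s\in Q_{m,S}$ and $u\in\mathbb A^1$, the map $(1-u)s+us_{m+1}$ to $\cO((m+1)x)^n$ is injective, because it is invertible at $x$ when $u\neq0$. So the inclusion $Q_{m,S}\to Q_{m+1,S}$ is $\mathbb A^1$-homotopic to a map that factors through $S$. Hence $N_m\to N_{m+1}$ is zero, and the claim follows.

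As $Q_m$ and $\Bun_{n,d}$ are smooth, $p_m^!\QQ$ is a shifted Tate twist of $\QQ$. It now suffices to see that $Q_m\to\Pic^d$ is motivated for large $m$. By \eqref{eq:cells}, $Q_m$ is stratified by iterated affine bundles over products $X_{t_1}\x\dots\x X_{t_n}$, with $\sum t_i=nm-d$. The determinant over $(D_1,\dots,D_n)$ is $\cO(nmx-\sum D_i)$. For large $m$, some $t_i$ is at least $2g-1$, so that $X_{t_i}\to\Pic^{t_i}$ is a projective bundle. Lemma \ref{lem:formal}(3) finishes the proof.
\end{proof}

\section{Stratification of the stacks of filtered triples}\label{sec:filtered}

In this section $\gamma=\sum\gamma_i=(n_1,n_2,d_1,d_2)$, and $\Delta$ is admissible for $\gamma$.

\begin{theorem}\label{thm:filtered}
The stack $\cF=\cF(\gamma_1,\dots,\gamma_k)$ is motivated over $P_\Delta$.
\end{theorem}

\begin{proof}
Dualizing a triple exchanges the two bundles and reverses the filtration. So we may assume that $\Delta=\emptyset$, or $\Delta=\{2\}$, or $\Delta=\{1,2\}$ and $n_1>n_2$.

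A point of $\cF$ consists of a map $\phi:E_2\to E_1$ and flags of subbundles
$$
F_1\subset\dots\subset F_k=E_2,\qquad 0=G_0\subset G_1\subset\dots\subset G_k=E_1,
$$
with $\phi(F_i)\subset G_i$. Let $\cL$ be the stack of the same data, in which the $F_i$ are only required to be subsheaves, as in Laumon's spaces of quasi-flags \cite{Lau}. It contains $\cF$ as an open substack. Write $f_i=\deg F_i$ and $\bff=(f_i)$.

For a point of $\cL$, put $H_{-1}=0$ and $H_j=\phi^{-1}(G_j)$ for $0\leq j\leq k$. These are subbundles of $E_2$. Define
$$
A_j=H_j/H_{j-1},\qquad A_{ij}=(F_i\cap H_j)/(F_i\cap H_{j-1}),\qquad B_j=G_j/G_{j-1},
$$
with $B_0=0$. We obtain chains of vector bundles
\begin{equation}\label{eq:graded}
A_{1j}\to A_{2j}\to\dots\to A_{kj}=A_j\to B_j,\qquad 0\leq j\leq k .
\end{equation}
All of their maps are injective, with the possible exception of $A_0\to B_0$. Let $\bar A_{ij}$ be the saturation of $A_{ij}$ in $A_j$. For $j\geq1$, let $\bar A_j$ be the saturation of $A_j$ in $B_j$.

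The \emph{shape} $\tau$ of the point is the list of ranks and degrees of all the $B_j$, $A_j$, $\bar A_j$ and $\bar A_{ij}$. It depends on the $F_i$ only through their generic fibres. The condition $\phi(F_i)\subset G_i$ says that $\bar A_{ij}=0$ for $j>i$, so it is a condition on $\tau$. Since $f_i=\sum_j\deg A_{ij}$, the \emph{defect}
$$
\epsilon(\tau,\bff)=\sum_i\Big(\sum_j\deg\bar A_{ij}-f_i\Big)
$$
is non-negative.

\medskip\noindent\textbf{Claim 1.} \emph{The loci $\cL(\tau,\bff)$ of fixed shape stratify $\cL$. Hence their open subsets $\cF(\tau,\bff)=\cL(\tau,\bff)\cap\cF$ stratify $\cF$.}

First fix the generic ranks of all the maps $F_i\to E_1/G_j$. This gives finitely many strata, which we take reduced. On each of them the kernels and images above are subbundles over an open set meeting every fibre, so Lemma \ref{lem:semicont} applies.

Let $I_j$ be the saturation of the image of $E_2$ in $E_1/G_j$. The function
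$$
\sum_j(\deg H_j+\deg I_j-d_2)
$$
is non-negative and upper semicontinuous. On its level sets the $\deg H_j$ are locally constant, so we may assume that the $H_j$ form subbundles. After this, the function $\epsilon+\sum_{j\geq1}(\deg\bar A_j-\deg A_j)$ is non-negative and upper semicontinuous. On its level sets the whole shape is locally constant. This proves the claim.

\medskip\noindent\textbf{Claim 2.} \emph{The stack $\cL(\tau,\bff)$ is motivated over $P_\Delta$.}

The degrees of the $A_{ij}$ take finitely many values, because they are bounded above and their sums over $j$ are fixed. Stratify by these degrees, applying Lemma \ref{lem:semicont} to $F_i\cap H_j\subset F_i$. On a stratum, the chain $F_1\to\dots\to F_k\to E_1$ is filtered by the subchains
$$
F_1\cap H_j\to\dots\to F_k\cap H_j\to G_j,
$$
with graded pieces \eqref{eq:graded}.

Conversely, take an iterated extension of chains \eqref{eq:graded} with the prescribed invariants. Its quotient by any step $j\geq0$ is an injective chain. So that step consists of the inverse images of $G_j$, and we get a point of the stratum. The piece $j=0$ is at the bottom, and all the other pieces are injective chains. By Lemma \ref{lem:ext}, the stratum is an iterated vector bundle stack over the stack of all collections \eqref{eq:graded} with these invariants. The determinants of $E_1$ and $E_2$ depend only on this collection.

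We construct the collections in six stages.
\begin{enumerate}
\item[(a)] Choose the graded pieces of the flags $\bar A_{1j}\subset\dots\subset\bar A_{kj}=A_j$.
\item[(b)] Choose the extensions that give these flags.
\item[(c)] Choose the nested subsheaves $A_{ij}\subset\bar A_{ij}$.
\item[(d)] For $j\geq1$, choose $\bar A_j\supset A_j$.
\item[(e)] For $j\geq 1$, choose the bundle $C_j=B_j/\bar A_j$.
\item[(f)] For $j\geq 1$, choose the extension $B_j$ of $C_j$ by $\bar A_j$.
\end{enumerate}
Stage (a) is a product of stacks of bundles, of total rank $n_2$, and it determines $\det E_2$. By Proposition \ref{prop:bun} and Lemma \ref{lem:formal}(3) it is motivated, and it is motivated over $\Pic^{d_2}$ if $n_2>0$. Each later stage is motivated over the preceding one, by Lemma \ref{lem:ext}, Lemma \ref{lem:hecke} or Proposition \ref{prop:bun}.

If $n_1>n_2$, some $C_j$ has positive rank. By Lemma \ref{lem:formal}(3), stage (e) is then motivated over the product of stage (d) with $\Pic^{d_1}$, where the map to $\Pic^{d_1}$ is $\det E_1$. This proves the claim for each of the three choices of $\Delta$.

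\medskip\noindent\textbf{Claim 3.} \emph{The stack $\cF(\tau,\bff)$ is motivated over $P_\Delta$.}

We fix $\tau$, let $\bff$ vary, and use induction on the defect. Stratify $\cL(\tau,\bff)$ by the degrees $\bff'=(f'_i)$ of the saturations $\bar F_i\subset E_2$. Replacing $F_i$ by $\bar F_i$ changes neither the triple nor $\tau$. So $f_i'\geq f_i$ and $\epsilon(\tau,\bff')\geq0$, and there are finitely many strata.

The stratum $\bff'$ is the stack of nested subsheaves $F_i\subset\bar F_i$ over $\cF(\tau,\bff')$. By Lemma \ref{lem:hecke} it is motivated over $\cF(\tau,\bff')$. If $\bff'\neq\bff$, then $\epsilon(\tau,\bff')<\epsilon(\tau,\bff)$, so this stratum is motivated over $P_\Delta$ by induction. The remaining stratum is the open set $\cF(\tau,\bff)$. It is motivated over $P_\Delta$ by Claim 2 and Lemma \ref{lem:strata}.

\medskip
Claims 1 and 3 and Lemma \ref{lem:strata} prove the theorem.
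\end{proof}

\begin{proposition}\label{prop:ss}
For every $\s$ and every $\Sigma$, the stack $\cF^\Sigma(\gamma_1,\dots,\gamma_k)$ is motivated over $P_\Delta$.
\end{proposition}

\begin{proof}
We use induction on $\sum_{i\in\Sigma}|\gamma_i|^2$, over all sequences with sum $\gamma$. The case $\Sigma=\emptyset$ is Theorem \ref{thm:filtered}. Otherwise choose $i\in\Sigma$. Our stack is open in $\cF^{\Sigma-\{i\}}(\gamma_\bullet)$, which is motivated over $P_\Delta$ by induction.

Stratify the complement by the Harder--Narasimhan type $(\beta_1,\dots,\beta_r)$ of $T_i/T_{i-1}$, using Lemma \ref{lem:HN}. Each stratum is a stack of the same kind, with $\gamma_i$ replaced by $\beta_1,\dots,\beta_r$, and with these new pieces semistable. Since $r\geq2$, we have $\sum|\beta_a|^2<|\gamma_i|^2$. So the strata are motivated over $P_\Delta$, and Lemma \ref{lem:strata} applies.
\end{proof}

\section{Generation of the stable locus}\label{sec:stable}

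We use total fibres of cubes. Suppose that $I\mapsto M_I$ is a diagram in $\DM(S)$ indexed by the subsets of a finite set. Its total fibre is obtained by taking fibres in each direction successively, in any order. It has a finite filtration with graded pieces $M_I[-|I|]$. It is zero if, for some $r$, all the maps $M_I\to M_{I\cup\{r\}}$ are isomorphisms.

Fix $\gamma$, and put $n=|\gamma|$ and $\cM=\cM(\gamma)$. In this section a \emph{subobject} of a semistable triple is a subtriple of the same slope. Such a subtriple is automatically saturated. For $I\subset\{1,\dots,n-1\}$, let $\pi_I:\cF_I\to\cM$ parametrize flags of subobjects whose set of total ranks is $I$. This map is proper, and $\cF_I$ is a finite disjoint union of stacks $\cF^{ss}(\gamma_\bullet)$. Let
$$
\cB\in\DM(\cM)
$$
be the total fibre of the cube $I\mapsto\pi_{I*}\QQ$.

The length of a semistable triple is upper semicontinuous, since the locus of length at least $k$ is the union of the images of the $\pi_I$ with $|I|=k-1$. Let $\cM^{(k)}$ be the locus of length $k$. On $\cM^{(1)}=\cM^s$ we have $\cB=\QQ$. Direct sum gives a morphism
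$$
\iota_k:\bigsqcup\ \cM^s(\gamma_1)\x\dots\x\cM^s(\gamma_k)\longrightarrow\cM^{(k)},
$$
where the union is over ordered decompositions of $\gamma$ into $k$ types of equal slope.

\begin{theorem}\label{thm:bar}
The restriction of $\cB$ to $\cM^{(k)}$ is a direct summand of $\iota_{k!}\QQ[1-k]$.
\end{theorem}

\begin{proof}
We work over $\cM^{(k)}$. For a subobject $S\subset T$, the lengths of $S$ and $T/S$ are upper semicontinuous and have sum $k$. So they are locally constant. It follows that the stack of \emph{stable} subobjects is proper over $\cM^{(k)}$.

For $J\subset\{1,\dots,k\}$ and $I$ as above, let $Z_{J,I}$ parametrize a flag in $\cF_I$ together with stable subobjects $(S_j)_{j\in J}$ of its smallest member $U$. When $I=\emptyset$ we take $U=T$. These stacks are proper over $\cM^{(k)}$, and the forgetful maps make them into a cube. Let $\cK$ be the total fibre of the cube formed by the direct images of $\QQ$. The symmetric group $\frS_k$ acts on $\cK$ by permuting the indices $j$. We compute $\cK$ in two ways.

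\medskip\noindent\textbf{Claim 1.} \emph{We have $\cK^{\frS_k}=0$.}

Fix $I$. Let $\rho$ be the map to $\cF_I$ from the stack of stable subobjects of $U$, and let $N$ be the fibre of $\QQ\to\rho_*\QQ$. By the K\"unneth formula, the total fibre in the $J$-directions is $\pi_{I*}(N^{\ox k})$, with the permutation action. So it suffices to show that $\Sym^kN$ vanishes at each geometric point.

Up to a finite bijection, the fibre of $\rho$ is the disjoint union of the projective spaces of lines in $\Hom(S,U)$, where $S$ runs over the isomorphism classes of stable subobjects. The sum $m$ of the dimensions of these vector spaces is the length of the socle of $U$. Thus $1\leq m\leq k$. The stalk of $N[1]$ is a sum of $m-1$ objects of the form $\QQ(-a)[-2a]$. Each of them is invertible, with trivial symmetry on its tensor square. As $m-1<k$, we get $\Sym^kN=\big(\bigwedge^k(N[1])\big)[-k]=0$.

\medskip\noindent\textbf{Claim 2.} \emph{There is an $\frS_k$-equivariant fibre sequence
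$$
\iota_{k!}\QQ[-k]\to\cK\to\cB,
$$
with trivial action on $\cB$.}

Now fix $J$, and form the total fibre in the $I$-directions as an object $\cB_J$ on $Z_{J,\emptyset}$. For $J=\emptyset$ it is $\cB$. For $J\neq\emptyset$, take a geometric point $(T,(S_j))$ and put $S=\sum S_j$. The fibre of $Z_{J,I}$ over it consists of the flags of type $I$ all of whose members contain $S$.

Suppose that $S\neq T$, and let $r$ be the total rank of $S$. For $r\notin I$, inserting $S$ identifies the fibres for $I$ and $I\cup\{r\}$, up to a finite bijection. (Both are empty if $I$ has an element smaller than $r$.) So the stalk of $\cB_J$ is zero. On the open set where $S=T$, only $I=\emptyset$ contributes. Hence $\cB_J$ is the extension by zero of $\QQ$ from this open set.

As $T$ has length $k$, this open set is empty for $|J|<k$. For $|J|=k$ the sum $\sum S_j$ is direct on it, so it is the source of $\iota_k$. This proves the claim.

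\medskip
Taking invariants gives $\cB[-1]\cong(\iota_{k!}\QQ[-k])^{\frS_k}$, which is a direct summand of $\iota_{k!}\QQ[-k]$.
\end{proof}

\begin{proposition}\label{prop:stable}
For every $\gamma$ and every admissible $\Delta$, the stack $\cM^s(\gamma)$ is motivated over $P_\Delta$.
\end{proposition}

\begin{proof}
We use induction on $|\gamma|$. Let $\delta:\cM\to P_\Delta$ be the determinant map. By Proposition \ref{prop:ss}, $\delta_!\cB\in\cC(P_\Delta)$. This object has a finite filtration whose graded pieces are the direct images with compact support of the $\cB|_{\cM^{(k)}}$.

For $k\geq2$, the source of $\iota_k$ is motivated over $P_\Delta$, by induction and Lemma \ref{lem:products}. So the $k$-th piece is in $\cC(P_\Delta)$, by Theorem \ref{thm:bar}. Therefore the remaining piece is in $\cC(P_\Delta)$ too. This piece is the direct image with compact support of $\QQ$ from $\cM^s$.
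\end{proof}

\section{Hodge structures of moduli of triples}\label{sec:moduli}

\subsection{Generation by the curve}

\begin{theorem}\label{thm:relative}
For every $\gamma$, every $\s>0$ and every admissible $\Delta$, the varieties $\cN^s_\s(\gamma)$ and $\cN_\s(\gamma)$ are motivated over $P_\Delta$.
\end{theorem}

\begin{proof}
Choose $x\in X$ and $i$ with $n_i>0$. Let $Y\to\cM^s(\gamma)$ be the $\GG_m$-torsor of trivializations of $\det(E_i)_x$. It is motivated over $P_\Delta$ by Proposition \ref{prop:stable}. It is also a $\mu_{n_i}$-gerbe over $\cN^s_\s(\gamma)$. So $\cN_\s^s(\gamma)$ is motivated over $P_\Delta$.

The direct sum maps $\prod_{i=1}^k\cN_\s(\gamma_i)\to\cN_\s(\gamma)$ are projective with finite fibres, hence finite. So the loci $\cN^{(k)}$ of triples with exactly $k$ stable summands stratify $\cN_\s(\gamma)$, and we have finite bijective morphisms
$$
\Big(\bigsqcup\ \cN^s_\s(\gamma_1)\x\dots\x\cN_\s^s(\gamma_k)\Big)\Big/\frS_k\longrightarrow\cN^{(k)} .
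$$
By Lemma \ref{lem:products} and passage to invariants, each $\cN^{(k)}$ is motivated over $P_\Delta$. Now use Lemma \ref{lem:strata}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Fixing the determinant of a bundle of rank zero imposes no condition. So each of the spaces in question is a fibre of one of the morphisms in Theorem \ref{thm:relative}. It is therefore motivated, and Lemma \ref{lem:hodge} applies.

For very general $X$ the Hodge group of $\Jac X$ is $\mathrm{Sp}_{2g}$, and the Generalized Hodge Conjecture holds for all powers of $\Jac X$ \cite{Ha}. It passes to every smooth projective variety whose motive is a summand of a sum of Tate twists of motives of such powers \cite{Ar}. This includes the powers of $X$, and then the spaces of Corollary \ref{cor:main}.
\end{proof}

\subsection{Equal ranks with fixed determinants}

Let $g\geq3$ and $t=g+1$. For general $L\in\Pic^t$, the system $|L|$ is a pencil without base points. The cover $X\to|L|$ is simply branched, because the divisors of the form $3x+D$ or $2x+2y+D$ form a family of dimension $g-1$. So its monodromy group is $\frS_t$.

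Let $U\subset|L|$ be the set of reduced divisors, and let $\tilde U\to U$ be the connected $\frS_t$-cover given by their orderings $(x_1,\dots,x_t)$. Let $Y_L$ be the smooth completion of $\tilde U/(\frS_2\x\frS_{t-2})$.

\begin{lemma}\label{lem:YL}
For very general $L$, the Hodge structure $H^1(Y_L)$ is not $R_X$-generated.
\end{lemma}

\begin{proof}
There are countably many $R_X$-generated Hodge structures of weight one, up to isomorphism. An isogeny class contains countably many principally polarized abelian varieties. By Torelli's theorem, only countably many curves $Y$ have $R_X$-generated $H^1$. Each has countably many maps to $\Pic^2$, up to translation.

Let $C_L$ be the image of $Y_L$ in the surface $W_2\subset\Pic^2$ of effective classes, under $x_1+x_2$. The map $X_2\to W_2$ is injective away from a possible hyperelliptic pencil, and the image of $Y_L$ in $X_2$ is not that pencil since $t>2$. So $C_L$ determines which general pairs of points lie in a fibre of $X\to|L|$. Hence it determines $L$.

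The curves $C_L$ with $H^1(Y_L)$ being $R_X$-generated fall into countably many translation classes. For a fixed curve $C$ and a point $c\in C$, the inclusion $C+a\subset W_2$ forces $a\in W_2-c$. So each class accounts for a constructible set of bundles $L$ of dimension at most $2$. Since $g\geq3$, a very general $L$ avoids all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Put $d_2=-\lfloor g/2\rfloor$ and $d_1=d_2+t$. Let $E$ be a general stable bundle of rank $n$ and degree $d_2$. By \cite{La}, every subbundle $E'$ of rank $0<r<n$ satisfies $rd_2-n\deg E'\geq r(n-r)(g-1)$. It follows that
\begin{equation}\label{eq:segre}
2(rd_2-n\deg E')>t(n-r).
\end{equation}
This is immediate unless $g=3$ and $r=1$. In that case $d_2=-1$, and the equality $-1-n\deg E'=2(n-1)$ is impossible modulo $n$.

Consider the triples $E\subset E_1$ of colength $t$. A subtriple $E'\to E_1'$ of rank $(r,r)$ is contained in a saturated one, for which $\deg E_1'\leq\deg E'+t$. By \eqref{eq:segre} it has smaller slope than the whole triple. Subtriples with unequal ranks have first rank greater than the second. Their degrees are bounded above, so they have smaller slope for large $\s$. Fix an irrational $\s>2g-2$ which is large enough for this. Then all these triples are stable, and they remain so after tensoring by line bundles of degree zero.

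Choose $(L_1,L_2)$ very general, and put $L=L_1\ox L_2^{-1}$. After a twist, we may assume that $\det E=L_2$. The variety $\cN=\cN^s_\s(n,n,L_1,L_2)$ is smooth, being a general fibre of a map from a smooth variety. The number $d_1+d_2$ is $1$ for $g$ even and $2$ for $g$ odd. If it is prime to $n$, there are no strictly semistable triples, and $\cN$ is projective.

Let $N\subset\cN$ be the open set where $\det\phi$ is non-zero with reduced divisor, and let $\tilde N=N\x_U\tilde U$. The lines $\Lambda_i=\ker\phi_{x_i}$ define line bundles $\Lambda_i^{\ox n}\ox\det(E_2)_{x_i}^{-1}$. Scalar automorphisms act trivially on these, so they descend to $\tilde N$. Let $h_i$ be their first Chern classes. Consider the $\frS_t$-equivariant morphism of mixed Hodge structures
\begin{equation}\label{eq:inj}
\bigoplus_{i<j}H^1(\tilde U)(-2)\longrightarrow H^5(\tilde N),\qquad(\alpha_{ij})\mapsto\sum\alpha_{ij}h_ih_j .
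\end{equation}

The modifications of the fixed bundle $E$ along arbitrary lines $\Lambda_i\subset E_{x_i}$ give a map to $\tilde N$ from a $(\PP^{n-1})^t$-bundle over $\tilde U$. The class $h_i$ restricts to a non-zero multiple of the $i$-th hyperplane class on the fibres. By the Leray--Hirsch theorem, \eqref{eq:inj} is injective.

Taking invariants and lowest weights gives an inclusion $H^1(Y_L)(-2)\subset W_5H^5(N)$. As $\cN$ is smooth, $W_5H^5(\cN)\to W_5H^5(N)$ is onto. So $H^5(\cN)$ is not $R_X$-generated, by Lemma \ref{lem:YL}.
\end{proof}

\section{Hodge structures of moduli of chains}\label{sec:chains}

We prove Theorem \ref{thm:sharp}(2) by contradiction. Assuming that it is false, we shall remove terms from the class of a space of chains of ranks $(2,3,2)$ until only a variety of pencils of degree $4$ remains.

\subsection{Classes of stacks}

Let $\hat K$ be the ring of formal sums $\sum_{w\leq w_0}a_w$, where $a_w$ is a virtual polarizable Hodge structure of weight $w$. A variety has the class $[Y]=\sum(-1)^i[\Gr^WH^i_c(Y)]\in\hat K$. This extends to stacks of finite type by the rule $[Z/\GL_N]=[Z]/[\GL_N]$; see \cite[Section 1]{GHS}. Put $q=[\mathbb A^1]$ and $J=[\Jac X]$.

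Let $R\subset\hat K$ be the subring of sums involving only $R_X$-generated structures. It contains $q^{-1}$, all $(q^k-1)^{-1}$, and the class of every motivated quotient stack of finite type. We need two more facts.

\begin{enumerate}
\item[(R1)] If $Ja\in R$, then $a\in R$. Indeed, the top weight term of $J$ is $q^g$. So the highest component of $a$ outside $R$ would give a component of $Ja$ outside $R$.
\item[(R2)] A locally closed subset of a product of symmetric powers of $X$, defined by coincidences among the points of the divisors, has class in $R$. Indeed, it is a finite quotient of a Boolean combination of diagonals in a power of $X$.
\end{enumerate}

We write $\int_B w(B)$ for the class of the stack of stable bundles $B$ of a given coprime rank and degree, weighted by $w$. Here a \emph{function} $w$ is a $\hat K$-linear combination of stacks of finite type over that stack, and products are fibre products. The same notation is used for other parameters. The identities between functions below come from stratifications and piecewise trivial fibrations. So they remain valid after multiplying by any function and integrating.

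Put $h(A,B)=q^{\dim\Hom(A,B)}$. Let $s_e(B)$ and $s'_e(B)$ be the classes of the spaces of line subbundles and of quotient line bundles of $B$ of degree $e$. With $L$ and $M$ ranging over line bundles of degree $e$, put
$$
\theta_e(B)=\int_Lh(L,B),\qquad\theta'_e(B)=\int_Mh(B,M).
$$
Taking saturations gives the finite sum
$$
\theta_e=\frac{J}{q-1}+\sum_{j\geq0}[X_j]\,s_{e+j},
$$
and there is a dual formula for $\theta'_e$. By Riemann--Roch and Serre duality, $\theta_e$ is a power of $q$ times $\theta'_{e+2g-2}$. So each of the four families $(s_e)$, $(s'_e)$, $(\theta_e)$, $(\theta'_e)$, together with $1$, spans the same $R$-module of functions. We call it $\Theta$.

\subsection{The hypothesis}

Fix coprime ranks and degrees for three bundles $A,B,C$. Stability of chains $A\to B\to C$ is defined by adding to the degree of each bundle its rank times a real parameter, and the moduli spaces are projective \cite{Sch,AGS}. Take the parameters
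$$
-\mu(A)+\epsilon/\operatorname{rk}A,\qquad-\mu(B),\qquad-\mu(C)-\epsilon/\operatorname{rk}C,
$$
with $\epsilon>0$ small. For $\epsilon=0$, a chain is semistable exactly when $A,B,C$ are stable. The subchains of the same slope are then formed by some of these three bundles. It follows that for small $\epsilon>0$ both stability and semistability mean that $A,B,C$ are stable and both maps are non-zero.

Suppose that all these moduli spaces, with ranks at most $3$, have $R_X$-generated cohomology. The corresponding stacks are $\GG_m$-gerbes over them, so their classes lie in $R$. The classes $\int_B1$ and $\int_{B,C}h(B,C)$ lie in $R$ by Proposition \ref{prop:ss}. Adding the loci where a map vanishes, we get
\begin{equation}\label{eq:H0}
\int_{A,B,C}h(A,B)\,h(B,C)\in R .
\end{equation}
Taking $A$, or both $A$ and $C$, of rank one gives
\begin{equation}\label{eq:H1}
\int_{B,C}\vartheta(B)\,h(B,C)\in R,\qquad\int_B\vartheta(B)\,\vartheta'(B)\in R,\qquad\text{for all }\vartheta,\vartheta'\in\Theta .
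\end{equation}

\subsection{Reduction to pencils}

From now on $A$, $E$, $F$ and $W$ are stable bundles whose ranks and degrees are $(2,-1)$, $(3,1)$, $(2,3)$ and $(2,1)$. The letters $L$, $P$, $N$ and $Q$ denote line bundles of degrees $-1$, $0$, $1$ and $2$.

\medskip\noindent\textbf{Claim 1.} \emph{We have $I_1=\int_{P\subset E}\int_F\theta_{-1}(E/P)\,h(E,F)\in R$.}

We compute $\int_Ah(A,E)$ modulo $\Theta$. The zero maps give a constant in $R$. By stability, a map of rank one has as image a subbundle $P\subset E$ of degree $0$. Given $P$, the bundle $A$ is a non-split extension of $P$ by a line bundle of degree $-1$. So these maps give an $R$-multiple of $s_0(E)$.

The injective maps give the stable subsheaves of $E$ of rank $2$ and degree $-1$. The class of all subsheaves of this rank and degree lies in $\Theta$. Indeed, their saturations are counted by the $s'_e$, and the subsheaves of colength $l$ in a family of bundles of rank $2$ have the constant class $[\Sym^l(X\x\PP^1)]\in R$ \cite[Section 3.2]{GHS}. An unstable subsheaf has a unique destabilizing line subbundle. By stability of $E$, this is a subbundle $P\subset E$ of degree $0$. The subsheaf is then given by an arbitrary line subsheaf of $E/P$ of degree $-1$. Thus
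$$
\int_Ah(A,E)\equiv-\int_{P\subset E}\theta_{-1}(E/P)\pmod\Theta .
$$
The claim follows from \eqref{eq:H0} and \eqref{eq:H1}.

\medskip\noindent\textbf{Claim 2.} \emph{We have $I_2=\int_{W,F}\theta_{-1}(W)\,h(W,F)\,\theta_0(F)\in R$.}

Consider an extension of a bundle of rank $2$ and degree $1$ by $P$. It is stable exactly when its proper subbundles have degree at most $0$. This holds exactly when the quotient is a stable bundle $W$ and the class $\xi\in\Ext^1(W,P)$ is non-zero. Here $\Hom(W,P)=0$ and $\dim\Ext^1(W,P)=2g-1$. The term $\xi=0$ has $h(P\oplus W,F)=h(P,F)h(W,F)$, so
$$
I_1+I_2=\int_{P,W,F}\theta_{-1}(W)\int_\xi h(E_\xi,F).
$$

Sort the maps $E_\xi\to F$ by their restriction $\psi:P\to F$. For $\psi\neq0$, a class $\xi$ together with an extension of $\psi$ is the same as a map $W\to F/\psi(P)$, by pull-back. Hence
$$
\int_\xi h(E_\xi,F)=q^{2g-1}h(W,F)+\int_{\psi\neq0}h(W,F/\psi(P)).
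$$
The first summand contributes an element of $R$, by \eqref{eq:H1}.

In the second summand, $F/\psi(P)$ has torsion of length $j\in\{0,1\}$, and its torsion-free quotient is a line bundle $M$ of degree $3-j$. Integrating over $P$ and $F$ gives
$$
\sum_jq^{2j}[X_j]\int_{F\twoheadrightarrow M}h(W,M).
$$
Tensoring by $M^{-1}$ shows that the stack of quotients $F\twoheadrightarrow M$ is the product of the stack of line bundles $M$ with a fixed stack. The class of the latter is in $R$, by (R1) and the fact that $\int_Fs'_{3-j}(F)\in R$. So the last sum, as a function of $W$, lies in $\Theta$. By \eqref{eq:H1} we get $I_1+I_2\in R$.

\medskip
For $\xi\in\Ext^1(Q,N)$, let $F_\xi$ be the corresponding extension. For $D\in X_2$, let $W_\xi\subset F_\xi$ be the inverse image of $Q(-D)$.

\medskip\noindent\textbf{Claim 3.} \emph{We have $I_3=\int_{N,Q,D}\int_{\xi\neq0}\theta_{-1}(W_\xi)\,\theta_0(F_\xi)\in R$.}

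We compute $\int_W\theta_{-1}(W)h(W,F)$ modulo $\Theta$. The zero maps give a constant in $R$. A map of rank one has as image a subbundle $N\subset F$ of degree $1$. So these maps give $c\,s_1(F)$, where $c=\int_{W\twoheadrightarrow N}\theta_{-1}(W)$ for fixed $N$. By tensoring, this family is constant in $N$, and $cJ/(q-1)=\int_Ws_1'\theta_{-1}$. Thus $c\in R$, by \eqref{eq:H1} and (R1).

The injective maps give the stable subsheaves of colength $2$. The integral of $\theta_{-1}$ over all subsheaves $W'\subset F$ of colength $2$ lies in $\Theta$. Indeed, the integral of $1$ is a constant in $R$, and \eqref{eq:cells} gives
$$
\int_{W'\subset F}s_e(W')=\sum_{j=0}^2q^j[X_j][X_{2-j}]\,s_{e+j}(F).
$$
An unstable $W'$ has a unique destabilizing line subbundle, which is a subbundle $N\subset F$ of degree $1$. So $W'=W_\xi$ and $F=F_\xi$ for unique $N,Q,D,\xi$. Finally, $\Hom(Q,N)=0$, and $F_\xi$ is stable exactly when $\xi\neq0$. By \eqref{eq:H1}, we get $I_2+I_3\in R$.

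\medskip\noindent\textbf{Claim 4.} \emph{The term $\xi=0$ omitted from $I_3$, namely
$$
I_4=\int_{L,P,N,Q,D}h(L,N)\,h(L,Q(-D))\,h(P,N)\,h(P,Q),
$$
lies in $R$.}

The sum $I_3+I_4$ counts all $\xi$, together with maps $L\to W_\xi$ and $P\to F_\xi$. Fix their composites $L\to Q(-D)\subset Q$ and $P\to Q$, and regard them as one map $u:L\oplus P\to Q$. We must count the classes $\xi$ together with a lift of $u$ to $F_\xi$. A lift exists when $\xi$ is in the kernel of
$$
\Ext^1(Q,N)\to\Ext^1(L\oplus P,N),
$$
and the lifts then form a torsor under $\Hom(L\oplus P,N)$. The cokernel of this map is $\Ext^1(\ker u,N)$. By Riemann--Roch, the count is $q^a\,h(\ker u,N)$, where $a$ depends only on the rank and degree of $\ker u$.

If $u=0$, integrating over $L$ and $P$ gives a constant in $R$. If $u\neq0$, then $\ker u$ is a line bundle, and integrating over $N$ gives a constant in $R$ that depends only on $\deg\ker u$. The remaining data $(L,P,Q,D,u)$ consist of unconstrained line bundles and divisors. Fixing $\deg\ker u$ fixes the degree of the zero divisor of $u$, which is a coincidence condition. By (R2), $I_3+I_4\in R$.

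\begin{proof}[End of the proof of Theorem \ref{thm:sharp}(2)]
The four maps counted by $I_4$ form a cycle on the vertices $L,N,P,Q$. If some of them vanish, the others form a forest. Replacing each non-zero map by its divisor then gives a product of symmetric powers and stacks of line bundles, whose class is in $R$. If no map vanishes, we get $J[Z]$, where
$$
Z=\{(D_1,D_2,x,y,D)\in X_2\x X_2\x X\x X\x X_2\ ;\ D_1+D_2\sim x+y+D\}.
$$
Here $D_1$, $D_2$, $x$ and $y$ are the divisors of $L\to N$, $P\to Q$, $P\to N$ and $L\to Q(-D)$. By (R1), $[Z]\in R$. By (R2), we also have $[Z']\in R$, where $Z'\subset Z$ is the open set on which $D_1+D_2\neq x+y+D$.

Now let $X$ be very general of genus $6$. It has no $g^1_3$ and no $g^2_4$, and it has exactly five pencils of degree $4$ \cite{ACGH}. They are simply branched over $18$ points, since covers with fewer branch points depend on at most $14<3g-3$ parameters. In particular their monodromy group is $\frS_4$.

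For each pencil, let $Y$ and $Y'$ be the smooth models of the curves of its members decomposed as $D_1+D_2$ and as $x+y+D$. They are connected. (The first is the curve used in Recillas' trigonal construction.) The variety $Z'$ is a disjoint union of five surfaces, birational to the products $Y\x Y'$. Curves and points have no cohomology of weight $3$. So the component of weight $3$ of $[Z']$ is
$$
-q\sum\big([H^1(Y)]+[H^1(Y')]\big).
$$
There is no cancellation in this sum. Hence each $H^1(Y)$ is $R_X$-generated.

The cover $Y\to\PP^1$ has degree $6$. A transposition acts on the two-element subsets of a set of four elements as a product of two disjoint transpositions. So $2g(Y)-2=-12+2\cdot18$, and $g(Y)=13$.

On the other hand, the Hodge group of $H^1(X)$ is $\mathrm{Sp}_{12}$. Its irreducible representation with partition $\lambda$ gives Hodge structures of level $|\lambda|$. Thus the only simple $R_X$-generated Hodge structure of type $\{(1,0),(0,1)\}$ is $H^1(X)$ itself. It follows that $g(Y)$ is a multiple of $6$, which is a contradiction.
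\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. \'Alvarez-C\'onsul, O. Garc\'ia-Prada and A. Schmitt, \emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces}, Int. Math. Res. Pap. (2006).

\bibitem{Ar} D. Arapura, \emph{Motivation for Hodge cycles}, Adv. Math. 207 (2006).

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{AB} M. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).

\bibitem{dB} S. del Ba\~no, \emph{On the Chow motive of some moduli spaces}, J. Reine Angew. Math. 532 (2001).

\bibitem{BGL} E. Bifet, F. Ghione and M. Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. 299 (1994).

\bibitem{Bo} M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

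\bibitem{BGP} S. Bradlow and O. Garc\'ia-Prada, \emph{Stable triples, equivariant bundles and dimensional reduction}, Math. Ann. 304 (1996).

\bibitem{BGPG} S. Bradlow, O. Garc\'ia-Prada and P. Gothen, \emph{Moduli spaces of holomorphic triples over compact Riemann surfaces}, Math. Ann. 328 (2004).

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{FHP} L. Fu, V. Hoskins and S. Pepin Lehalleur, \emph{Motives of moduli spaces of bundles on curves via variation of stability and flips}, arXiv:2011.14872.

\bibitem{GH} O. Garc\'ia-Prada and J. Heinloth, \emph{The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013).

\bibitem{GHS} O. Garc\'ia-Prada, J. Heinloth and A. Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014); arXiv:1104.5558.

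\bibitem{Ha} F. Hazama, \emph{The generalized Hodge conjecture for stably nondegenerate abelian varieties}, Compositio Math. 93 (1994).

\bibitem{HP1} V. Hoskins and S. Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli stack of vector bundles on a curve}, arXiv:1711.11072.

\bibitem{HP2} V. Hoskins and S. Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli space of Higgs bundles on a curve}, arXiv:1910.04440.

\bibitem{Hu} A. Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. 9 (2000); corrigendum, 13 (2004).

\bibitem{Kh1} A. Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem{Kh2} A. Khan, \emph{Lisse extensions of weaves}, arXiv:2501.04114.

\bibitem{La} H. Lange, \emph{Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. 262 (1983).

\bibitem{Lau} G. Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic forms, Shimura varieties, and $L$-functions, I, Academic Press, 1990.

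\bibitem{MR1} S. Mozgovoy and M. Reineke, \emph{On the number of stable quiver representations over finite fields}, arXiv:0708.1259.

\bibitem{MR2} S. Mozgovoy and M. Reineke, \emph{Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing}, J. \'Ec. polytech. Math. 1 (2014).

\bibitem{MS} S. Mozgovoy and O. Schiffmann, \emph{Counting Higgs bundles and type A quiver bundles}, arXiv:1705.04849.

\bibitem{Mu} V. Mu\~noz, \emph{Hodge structures of the moduli spaces of pairs}, arXiv:0904.1842.

\bibitem{MOS} V. Mu\~noz, A. Oliveira and J. S\'anchez, \emph{Motives and the Hodge Conjecture for moduli spaces of pairs}, arXiv:1207.5120.

\bibitem{Ne} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem{Sch} A. Schmitt, \emph{Moduli problems of sheaves associated with oriented trees}, Algebr. Represent. Theory 6 (2003).

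\end{thebibliography}

\end{document}
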